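# Reduction of orthogonal and reductive representations over arbitrary valuation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serre proved that the reduction of an orthogonal representation over a discrete valuation ring is orthogonal, with a prescribed Witt class, when the residue characteristic is not 2. We extend this to all valuation rings. In residue characteristic 2 we determine exactly when the statement survives, with an optimal bound on its failure. We also extend it from bilinear forms to semistable tensors and to reductive groups. The main tool is a fixed point theorem for lattices over valued fields of any rank.

## 1. Introduction

Let $(K,v)$ be a field with a nontrivial valuation of any rank. Let $R$ be its valuation ring and $k$ its residue field, of characteristic $p\ge0$. Let a group $\Gamma$ act linearly on an $n$-dimensional $K$-space $V$. **We always assume that $\Gamma$ stabilizes a lattice**, that is, the $R$-span of a basis.

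Let $V_k$ be the semisimplification of the reduction of such a lattice. It is determined by the characteristic polynomials of the elements of $R[\Gamma]$ (Brauer–Nesbitt; see [S1, §2.2]). So it is independent of the lattice, and is unchanged by valued field extensions with the same residue field.

### Known results

Suppose $v$ is discrete. Serre [S1], using ideas of Thompson [Th], proved that $V_k$ is symplectic if $V$ is. For $p\neq2$ he proved that an invariant nondegenerate quadratic form $q$ on $V$ yields one on $V_k$, whose Witt class is the sum of the two Springer residues of $q$.

Nebe and Parker [NP1] compare discriminants for finite groups and finite residue fields. They allow $p=2$ when the reduction has no trivial constituent. Elomary and Tignol [ET] construct residues of tame quadratic forms over any henselian field, without a group action.

Over a discretely valued field, Bruhat–Tits theory shows that a bounded subgroup of a reductive group becomes integral after a finite extension. See Larsen [Lar], Serre [S2] and, for disconnected groups, Cotner [Co]. For valuations of higher rank, Schwer and Struyve [SS] prove a fixed point theorem for finite groups, and show that bounded orbits alone do not give fixed points.

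Bejleri, Inchiostro and Satriano [BIS] prove a root stack valuative criterion over discrete valuation rings, which preserves the residue field. It applies to good moduli spaces, and to reductive gerbes whose Weyl group has order prime to $p$. For real-valued valuations, semistable models are studied by minimization on buildings in [SW, GO].

### Results

Fix a valued extension $\Omega/K$, with valuation ring $O$ and maximal ideal $\mathfrak m$, such that:

- its residue field is $k$;
- its value group $\Lambda$ is divisible;
- it is spherically complete: every chain of cosets of $O$-submodules of $\Omega$ has a common point.

To obtain $\Omega$, adjoin roots in totally ramified steps of prime degree until the value group is divisible, and then take a maximal immediate extension [Ka]. The field $\Omega$ is henselian. For a lattice $L\subset V_\Omega$, put $\bar L=L/\mathfrak mL$.

Let $q$ be a quadratic form with polar form $b$. It is *nonsingular* if $\operatorname{rad}b=0$. It is *regular* if $q$ has no nontrivial zero on $\operatorname{rad}b$. It is *nondegenerate* if it is regular and $\dim\operatorname{rad}b\le1$. These notions coincide outside characteristic 2.

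Call a class in the Grothendieck group of finite-dimensional $k[\Gamma]$-modules *orthogonal* if it is the class of a module with an invariant nondegenerate quadratic form.

**Theorem 1.** *Let $q$ be a $\Gamma$-invariant nondegenerate quadratic form on $V$. Write $[V_k]=E+m\cdot\mathbf 1$, where $E$ has no trivial constituent.*

*(a) Some module of class $[V_k]$ carries an invariant regular quadratic form $\operatorname{sp}(q)$, whose isometry class depends only on $q$ and $\Omega$. If $p\ne2$ or $m=0$, this form is nonsingular and the module can be taken to be $V_k$.*

*(b) Let $p=2$, $m\geq1$ and $d=[k:k^2]\le\infty$. Then $E+j\cdot\mathbf 1$ is orthogonal for every*
$$j\ \ge\ 2\min(m,d)-1 .$$

*(c) The bound is optimal. For every $R$ with $p=2$ and $k\neq\mathbb F_2$, and every $m\ge1$, there is an example of dimension $m+2$ in which no smaller $j$ works.*

So for $p=2$, the class $[V_k]$ is always orthogonal if $m\le1$ or $m\ge 2d-1$, and for every other $m$ there is a counterexample. In particular:

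> Reduction over $R$ always preserves orthogonality of classes if and only if $p\neq2$ or $k$ is perfect.

Suppose $q=c_1q_1\perp\dots\perp c_rq_r$, where the $q_i$ are forms over $R$ with nonsingular reduction. Such a decomposition always exists if $p\ne2$. Then we will see that
$$\operatorname{sp}(q)\cong u_1\bar q_1\perp\dots\perp u_r\bar q_r,\tag{1}$$
where $u_i$ is the residue of $c_i/z_i^2$, for any $z_i\in\Omega$ with $2v(z_i)=v(c_i)$. If $v$ is discrete with uniformizer $\pi$, we may choose $\Omega\ni\sqrt\pi$. Then $\operatorname{sp}(q_1\perp\pi q_2)=\bar q_1\perp\bar q_2$, and we recover Serre's Theorem B.

Next let $G\subset\mathrm{GL}_{n,R}$ be a smooth closed subgroup scheme, with $G^\circ$ reductive and $G/G^\circ$ finite. Then $X=\mathrm{GL}_n/G$ is a smooth affine $R$-scheme [Al, Theorems 9.4.1 and 9.7.6]. For a free module $P$ of rank $n$ over an $R$-algebra $B$, put
$$X(P)=\bigl(\operatorname{Isom}(B^n,P)\times X(B)\bigr)/\mathrm{GL}_n(B).$$
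We use the same notation with a representation of $\mathrm{GL}_n$ in place of $X$.

An element $x\in X(P)$ is a *$G$-structure*. It is *standard* if it is the base point of $X$ in some basis. Over a field, isomorphism classes of $G$-structures correspond to $G$-torsors, and the stabilizer $G_x$ is the associated twisted form of $G$. For $G=\mathrm O_{2r}$, the $G$-structures are the nonsingular quadratic forms.

**Theorem 2.** *Let $x\in X(V)$ be fixed by $\Gamma$. Assume one of the following:*

*(i) $k$ is perfect;*

*(ii) $x$ becomes standard over a finite extension of $K$ of degree prime to $p$;*

*(iii) $x\in X(L_0)$ for some lattice $L_0\subset V_\Omega$, not necessarily $\Gamma$-stable.*

*Then $x\in X(L)$ for some $\Gamma$-stable lattice $L\subset V_\Omega$. So the representation $\bar L$, of class $[V_k]$, takes values in the $k$-form $G_{\bar x}$ of $G$. The isomorphism class of the $G$-structure $\bar x$ depends only on $x$ and $\Omega$.*

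*For every $k$, a subgroup of $G(K)$ that stabilizes a lattice is $G(\Omega)$-conjugate into $G(O)$.*

Condition (ii) is automatic when $G$ is split and connected and $p$ does not divide its torsion index. This covers all split simple groups not of type $A$ when $p>5$; see [To]. Theorem 1(c) shows that some hypothesis is needed, already for $\mathrm O_4$.

Finally, let $W$ be a representation of $\mathrm{GL}_{n,R}$ on a finite free $R$-module, homogeneous of degree $\delta$. A tensor is *semistable* if $0$ is not in the closure of its geometric $\mathrm{SL}_n$-orbit. A tensor over $k$ is *$k$-semistable* if no cocharacter of $\mathrm{SL}_n$ defined over $k$ drives it to $0$.

**Theorem 3.** *Let $x\in W(V)$ be semistable and fixed by $\Gamma$. There are a $\Gamma$-stable lattice $L\subset V_\Omega$ and $z\in\Omega^\times$ such that $zx\in W(L)$ has $k$-semistable reduction. If $k$ is perfect, this reduction is semistable.*

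**Corollary.** *For every $R$ and every $p$, if $V$ has an invariant nondegenerate symmetric (resp. alternating) bilinear form, so does $V_k$.*

**What is new.** To my knowledge, the optimal bound in Theorem 1 is new even for discrete valuations. All three theorems are new in this generality: the valuation is arbitrary, $\Gamma$ need not be finitely generated, and the residue field is never enlarged. For discrete valuations with perfect residue field, the existence of reductions in Theorems 1 and 2 can also be extracted from Bruhat–Tits theory.

The method combines Kempf's optimal filtration [Ke] with Langton's procedure [Lan], as is done for discrete valuation rings in [AHH]. We show that over $\Omega$ the procedure is canonical and terminates. This uses no real-valued metric and no noetherian hypothesis.

## 2. A fixed point theorem for lattices

In this section, lattices lie in $V_\Omega$. Spherical completeness is used only in Step 3 of Theorem 4.

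### Rays

For a basis $e$ and $a\in\Lambda^n$, put
$$[e,a]=\Bigl\{\sum y_ie_i: v(y_i)\ge -a_i\text{ for all }i\Bigr\}.$$
By the elementary divisor theorem for valuation rings, any two lattices can be written as $[e,0]$ and $[e,a]$. If $e'_j=\sum_i g_{ij}e_i$, then
$$[e',a']\subset[e,a]\iff v(g_{ij})\ge a'_j-a_i\ \text{ for all }i,j.\tag{2}$$

A *ray* from $L$ is a map $t\mapsto[e,t\beta]$ on $\Lambda_{\ge0}$, where $e$ is a basis of $L$ and $\beta\in\mathbb Q^n$. Its *direction* is the $\mathbb Q$-filtration
$$F^c=\langle\bar e_i:\beta_i\ge c\rangle$$
of $\bar L$. We say that $\bar e$ splits $F$ with weights $\beta$. The number $|F|^2=\sum\beta_i^2$ depends only on $F$. Recall that any two filtrations are split by a common basis.

**Lemma 1.** *(a) The set on which two rays from $L$ agree is an interval $[0,t_0]$ or all of $\Lambda_{\ge0}$. It contains a positive element if and only if the rays have the same direction.*

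*(b) Given a ray from $L$ and a filtration $F'$ of $\bar L$, the ray can be written in a basis whose reduction splits $F'$.*

*Proof.* (a) By (2), the inclusion $[e',t\beta']\subset[e,t\beta]$ amounts to the inequalities $v(g_{ij})\ge t(\beta'_j-\beta_i)$. Each is either vacuous or a weak upper bound on $t$. They hold for some $t>0$ exactly when $\bar g_{ij}=0$ whenever $\beta'_j>\beta_i$. This says that the first filtration is contained in the second. Apply the same reasoning to the reverse inclusion.

(b) Let the ray be $[e,t\beta]$. Choose a basis $\bar u_j=\sum\bar g_{ij}\bar e_i$ that splits $F'$ and splits the direction of the ray with weights $\beta$. Then $\bar g_{ij}=0$ whenever $\beta_j>\beta_i$. Lift $\bar g$ to $g\in \mathrm{GL}_n(O)$ with the same block triangular shape. Its inverse also has this shape, so (2) gives $[u,t\beta]=[e,t\beta]$ for all $t\ge0$. ∎

### Polyhedral functions

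Call a $\Lambda$-valued function $f$ on lattices *polyhedral* if there is a finite set $\Xi\subset\mathbb Q^n$ such that, for every basis $e$,
$$f([e,a])=\min_{\chi\in\Xi}\bigl(c_\chi(e)+\langle\chi,a\rangle\bigr)\qquad(a\in\Lambda^n),\tag{3}$$
with constants $c_\chi(e)\in\Lambda\cup\{\infty\}$. Fix such constants.

For a basis $e$ of $L$, let $S(e)=\{\chi:c_\chi(e)=f(L)\}$. Then
$$f([e,t\beta])\le f(L)+t\sigma,\qquad \sigma=\min_{\chi\in S(e)}\langle\chi,\beta\rangle,\tag{4}$$
with equality for all small $t>0$. By Lemma 1(a), the slope $\sigma=\sigma(F)$ depends only on the direction $F$. Put
$$\Phi(F)=2\sigma(F)-|F|^2 .$$

The next lemma is Kempf's argument.

**Lemma 2.** *The function $\Phi$ has a unique maximizer $F_L$ among the filtrations of $\bar L$. Put $\mu(L)=\Phi(F_L)$.*

*(a) If $\bar e$ splits $F_L$ with weights $\beta$, then $\beta$ is the point of the convex hull of $S(e)$ nearest to $0$, and $\sigma(F_L)=|\beta|^2=\mu(L)$.*

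*(b) The function $\mu$ takes finitely many values.*

*(c) If $\mu(L)=0$, then $L$ maximizes $f$ among all lattices.*

*Proof.* For a basis $e$ of $L$, let $\beta_e\in\mathbb Q^n$ be the point of the convex hull of $S(e)$ nearest to $0$. It satisfies $\min_{\chi\in S(e)}\langle\chi,\beta_e\rangle=|\beta_e|^2$. If $\bar e$ splits $F$ with weights $\beta$, then
$$\Phi(F)\le2\langle\beta_e,\beta\rangle-|\beta|^2=|\beta_e|^2-|\beta-\beta_e|^2,$$
with equality for $\beta=\beta_e$. There are only finitely many possible $\beta_e$. This proves existence, (a) and (b). Uniqueness follows by splitting two maximizers in one basis.

If $\mu(L)=0$, then for every $e$ the point $0$ is a rational convex combination of $S(e)$. So $\min_{\chi\in S(e)}\langle\chi,a\rangle\le0$ for every $a\in\Lambda^n$, and $f([e,a])\le f(L)$. Every lattice has this form, which proves (c). ∎

**Theorem 4.** *Let $f$ be polyhedral. Let $\Gamma$ act linearly on $V_\Omega$, preserve $f$ and stabilize a lattice. Then one of the following holds:*

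*(i) some $\Gamma$-stable lattice $L$ has $\mu(L)=0$, and so maximizes $f$;*

*(ii) there are a ray $\rho$ of $\Gamma$-stable lattices and a rational number $\mu>0$ such that $f(\rho(t))=f(\rho(0))+t\mu$ for all $t\ge0$.*

*Proof.* Choose a $\Gamma$-stable lattice $L$ with $\mu=\mu(L)$ as small as possible. Suppose $\mu>0$. We prove (ii).

A *steepest segment* is the restriction to an interval $[0,t]$, $t>0$, of a ray $\rho$ from $L$ with direction $F_L$, such that $f(\rho(s))=f(L)+s\mu$ on $[0,t]$. Such segments exist by (4).

**Step 1.** *If a steepest segment ends at $L'=\rho(t)$, then $\mu(L')\le\mu$. If equality holds, the segment extends to a longer steepest segment.*

Apply Lemma 1(b) to the reversed ray from $L'$ and the filtration $F_{L'}$, and rescale the resulting basis. This gives a basis $e$ of $L$ and $\beta,\beta'\in\mathbb Q^n$ such that:

- $\rho(s)=[e,s\beta]$ for $0\le s\le t$;
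- the ray $s\mapsto[e,t\beta+s\beta']$ from $L'$ has direction $F_{L'}$.

By Lemma 2(a), $\beta$ is a convex combination of elements $\chi\in S(e)$ with $\langle\chi,\beta\rangle=\mu$. For each such $\chi$, formula (3) gives
$$f([e,t\beta+s\beta'])\le f(L')+s\langle\chi,\beta'\rangle .$$
Hence $|\beta'|^2=\sigma(F_{L'})\le\langle\chi,\beta'\rangle$. Averaging gives $|\beta'|^2\le\langle\beta,\beta'\rangle$, and therefore
$$|\beta-\beta'|^2\le|\beta|^2-|\beta'|^2=\mu-\mu(L').$$
So $\mu(L')\le\mu$. If equality holds, then $\beta'=\beta$, and $s\mapsto[e,s\beta]$ is steepest on a longer interval.

**Step 2.** *Two steepest segments agree wherever both are defined.*

Otherwise, by Lemma 1(a), they agree exactly on some $[0,t_0]$ with $t_0>0$, and both continue past $t_0$. Let $L'$ be their value at $t_0$. The directions of both continuations have $\Phi=2\mu-\mu=\mu$, while $\mu(L')\le\mu$ by Step 1. So both directions equal $F_{L'}$. By Lemma 1(a), the segments agree beyond $t_0$, a contradiction.

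Let $I$ be the union of the domains of all steepest segments. For $t\in I$, let $L_t$ be their common value. Since $\Gamma$ permutes the steepest segments, **every $L_t$ is $\Gamma$-stable**.

**Step 3.** *All the $L_t$ lie on one ray.*

Fix a basis $\bar u$ of $\bar L$ that splits $F_L$, with weights $\beta$. For $0<t\in I$ and $1\le j\le n$, put
$$C_j(t)=\{y\in L\cap zL_t:\ \bar y=\bar u_j\},\qquad\text{where } v(z)=t\beta_j .$$
Choose a basis $e$ of $L$, depending on $t$, such that $L_s=[e,s\beta]$ for all $s\le t$. For $y=\sum y_ie_i\in L$, the condition $y\in zL_t$ reads
$$v(y_i)\ge t(\beta_j-\beta_i)\quad\text{whenever }\beta_i<\beta_j .$$
Since $\bar u_j\in\langle\bar e_i:\beta_i\ge\beta_j\rangle$, the set $C_j(t)$ is nonempty. It is a coset of an $O$-submodule. The same description shows that $C_j(t)\subset C_j(s)$ for $0<s\le t$.

Every chain of cosets of $O$-submodules of $\Omega^n$ has a common point. Indeed, project to the last coordinate, choose a common point of the images by spherical completeness, restrict to its fibre, and use induction on $n$.

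So we can choose $u_j\in\bigcap_tC_j(t)$. Then $u$ is a basis of $L$, and $[u,t\beta]\subset L_t$ for all $t\in I$. Both lattices have bases whose determinant, relative to a basis of $L$, has valuation $-t\sum\beta_i$. Hence $[u,t\beta]=L_t$.

**Step 4.** By (3), (4) and Step 3,
$$I=\{t\ge0:\ c_\chi(u)+t\langle\chi,\beta\rangle\ge f(L)+t\mu\ \text{ for all }\chi\in\Xi\}.$$
Since $\Xi$ is finite and $\Lambda$ is divisible, either $I=\Lambda_{\ge0}$ or $I$ has a largest element $t_0$. In the second case, Step 1 gives $\mu(L_{t_0})<\mu$, contrary to the choice of $L$. So $I=\Lambda_{\ge0}$, which is (ii). ∎

## 3. Tensors and reductive groups

Let $W$ be any representation of $\mathrm{GL}_{n,R}$ on a finite free module, and let $0\ne x\in W(V)$ be fixed by $\Gamma$. Write $v_L(x)$ for the least valuation of a coordinate of $x$ in a basis of $W(L)$. Fix $0\neq\omega\in\bigwedge^nV$ and $\kappa\in\mathbb Q$, and put
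$$f(L)=v_L(x)-\kappa\, v_L(\omega).\tag{5}$$
This function is $\Gamma$-invariant, because the determinants of elements of $\Gamma$ are units.

In a basis $e$, decompose $x=\sum x_\chi$ into weight components for the diagonal torus. Then
$$v_{[e,a]}(x)=\min_\chi\bigl(v_{[e,0]}(x_\chi)+\langle\chi,a\rangle\bigr).$$
So $f$ is polyhedral, with $\Xi$ the set of shifted weights $\chi-\kappa(1,\dots,1)$.

The *leading term* of $x$ at $L$ is the reduction of $zx$, where $v(z)=-v_L(x)$. The set $S(e)$ consists of the shifted weights that occur in the leading term, written in the basis $\bar e$.

**Lemma 3.** *Let $\Omega'/\Omega$ be algebraic, with valuation ring $O'$ and residue field separable over $k$. If $\mu(L)=0$, then $\mu(L\otimes O')=0$. Hence $L\otimes O'$ maximizes (5) among all $O'$-lattices.*

*Proof.* After an unramified enlargement, we may assume that $\Omega'$ has residue field $k^{\rm sep}$. Its value group is $\Lambda$, so Lemma 2 applies over $\Omega'$. The leading term is defined over $k$. Hence $\Phi$ is Galois-invariant on the filtrations of $\bar L\otimes k^{\rm sep}$. Its unique maximizer therefore descends to $k$, and its maximum is $\mu(L)=0$. ∎

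### Proof of Theorem 3

Take $\kappa=\delta/n$, so that every shifted weight has coordinate sum zero. Apply Theorem 4.

Suppose (ii) holds for the ray $[e,t\beta]$. Then $\langle\chi,\beta\rangle\ge\mu>0$ for every shifted weight $\chi$ occurring in $x$. Subtract from $\beta$ its mean and clear denominators. This gives a cocharacter of $\mathrm{SL}(V_\Omega)$ that drives $x$ to $0$, contrary to semistability.

So some $\Gamma$-stable $L$ has $\mu(L)=0$. Then $0$ lies in the convex hull of every $S(e)$, so the leading term is $k$-semistable. If $k$ is perfect, Lemma 3 gives the same conclusion over its algebraic closure. The Hilbert–Mumford criterion then gives semistability. ∎

### Proof of Theorem 2

A finite set of generators of $R[X]$ lies in a $\mathrm{GL}_n$-subrepresentation that is finitely generated over $R$. This module is torsion-free, hence free. Its dual $W$ gives an equivariant closed embedding $X\subset W$. Thus $x\in X(L)$ if and only if $x\in W(L)$.

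**Existence.** In each case, $x$ is integral on some lattice over an algebraic extension $\Omega'/\Omega$ with separable residue extension:

- In case (i), take an algebraic closure, over which $x$ is standard.
- In case (ii), let $K'$ be the given extension. Some residue field $\Omega'$ of the algebra $K'\otimes_K\Omega$ has degree prime to $p$ over $\Omega$. By Ostrowski's lemma its residue degree divides $[\Omega':\Omega]$, so the residue extension is separable.
- In case (iii), take $\Omega'=\Omega$.

If $x=0$ in $W$, any $\Gamma$-stable lattice works. Otherwise apply Theorem 4 to (5) with $\kappa=0$. In alternative (ii), some $\Gamma$-stable lattice has $f\ge0$. In alternative (i), Lemma 3 gives $f(L)\ge0$. Either way, $x\in X(L)$ for a $\Gamma$-stable $L$.

**Independence.** Suppose $x$ is integral on both $[e,0]$ and $[e,a]$. The group generated by the $a_i$ is free, so $v$ has a homomorphic section $s$ over it. Use the bases $(e_i)$ and $(s(a_i)^{-1}e_i)$ to regard the two reductions as points $y,y'\in X(k)\subset W_k$.

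The weights of $y$ satisfy $\langle\chi,a\rangle\ge0$, and those of $y'$ satisfy $\langle\chi,a\rangle\le0$. The two points have the same component $y_0$ on the weights with $\langle\chi,a\rangle=0$.

A finite system of homogeneous rational linear equations and strict inequalities that is solvable in $\Lambda$ is solvable in $\mathbb Q$, by elimination of variables. So there is a cocharacter $\lambda\in\mathbb Z^n$ such that $\langle\chi,\lambda\rangle$ has the sign of $\langle\chi,a\rangle$ for every weight $\chi$ of $W$. Then
$$y_0=\lim_{t\to0}\lambda(t)y=\lim_{t\to0}\lambda(t)^{-1}y'\in X(k).$$
By symmetry, it suffices to show that $y\in \mathrm{GL}_n(k)\,y_0$. (For perfect fields, compare [BMRT].)

Write $y=y_0+y_j+\cdots$ in increasing $\lambda$-weights, with $j>0$. The point $\lambda(t)y\in X(k[t])$ is congruent to $y_0+t^jy_j$ modulo $t^{j+1}$. So $y_j$ is tangent to $X_k$ at $y_0$.

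Since $G$ is smooth, this tangent space is $\mathfrak{gl}_n(k)\cdot y_0$. As $\lambda$ fixes $y_0$, we can write $y_j=\xi\cdot y_0$ with $\xi$ of weight $j$. Then $\xi$ is nilpotent, so $1-\xi\in\mathrm{GL}_n(k)$, and
$$\lambda(t)(1-\xi)y=(1-t^j\xi)\lambda(t)y\equiv y_0\pmod{t^{j+1}} .$$
Replacing $y$ by $(1-\xi)y$ therefore increases $j$. After finitely many steps we reach $y_0$.

**Conjugacy.** If $\Gamma\subset G(K)$, let $x$ be the standard structure on $K^n$. Condition (iii) holds with $L_0=O^n$. Let $L$ be a $\Gamma$-stable lattice with $x\in X(L)$.

The scheme of isomorphisms $(O^n,x)\to(L,x)$ is a $G$-torsor, hence smooth. It has a $k$-point by independence, so it has an $O$-point $g$ by Hensel's lemma. Then $g\in G(\Omega)$ and $g^{-1}\Gamma g\subset G(O)$. ∎

## 4. Quadratic forms

We write $H$ for a hyperbolic plane and $H(U)=U\oplus U^*$ for the hyperbolic module on $U$. We use Witt's extension and decomposition theorems in all characteristics [EKM, §8].

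### Proof of Theorem 1(a) and of the Corollary

Call a lattice $L$ *good* if $q(L)\subset O$ and the reduction $\bar q$ is regular.

**Lemma 4.** *Let $\Gamma$ act by isometries on a nondegenerate quadratic space over $\Omega$, stabilizing a lattice. Then it stabilizes a good lattice. Any two good lattices are isometric.*

*Proof.* The discriminant of $q$ (the half-discriminant in odd dimension) is nonzero, so $q$ is semistable. Apply Theorem 3 with $K=\Omega$. Since $\Lambda$ is divisible, we may rescale $L$ and take $z=1$.

If $\bar q$ were not regular, then in a suitable basis it would not involve the first variable. The substitution $\operatorname{diag}(t^{1-n},t,\dots,t)$ would multiply it by $t^2$, contrary to $k$-semistability. So $L$ is good.

Uniqueness is Eichler's argument for maximal lattices. Let $L$ be good, and suppose $\bar q(\bar y)=0$ with $\bar y\ne0$. By regularity there is $y'\in L$ with $b(y,y')=1$. Hensel's lemma gives $t\in\mathfrak m$ with $q(y+ty')=0$. So a hyperbolic plane over $O$ splits off from $L$.

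Repeating this gives $L=H^i\perp L_0$, with $\bar L_0$ anisotropic. Then $q$ takes unit values on $L_0\smallsetminus\mathfrak mL_0$. Hence $\Omega L_0$ is anisotropic and
$$L_0=\{y\in\Omega L_0:q(y)\in O\}.$$
By Witt's decomposition theorem, $q$ determines $i$ and the isometry class of $\Omega L_0$. So it determines $L$ up to isometry. ∎

Define $\operatorname{sp}(q)$ to be the reduction of a good lattice. This proves the first assertion of (a). Formula (1) follows by rescaling the lattice of $q_i$ by $z_i^{-1}$.

To pass to a semisimple module we follow Thompson [Th]; see also [S1, §4] and [NP1]. Let $(M,q)$ be a nonsingular quadratic $k[\Gamma]$-module. Choose a submodule $U$ maximal subject to $q(U)=0$, and put $M_0=U^\perp/U$. Then $M_0\perp H(U^{\rm ss})$ has the same class as $M$, and is isometric to $M$ as a quadratic space. We claim:

$(*)$ *Let $Y\subset M_0$ be a submodule with $b(Y,Y)=0$. If $p\ne2$, then $Y=0$. If $p=2$, then $q$ is injective on $Y$ and $\Gamma$ acts trivially on $Y$.*

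For $p\ne2$ we have $q(Y)=0$, so $Y=0$ by maximality. For $p=2$, the map $q|_Y$ is additive. Its kernel is a submodule, which vanishes by maximality. Then $q(\gamma y)=q(y)$ forces $\gamma y=y$. This proves $(*)$.

Suppose $p\neq2$ or $M$ has no trivial constituent. Then $(*)$ gives $Z\cap Z^\perp=0$ for every submodule $Z\subset M_0$. So $M_0$ is semisimple, and $M_0\perp H(U^{\rm ss})\cong M^{\rm ss}$ as a module.

Now let $L$ be a $\Gamma$-stable good lattice, and put $w=\dim\operatorname{rad}\bar b$. If $p\ne2$, then $w=0$. If $p=2$, then $\bar q$ is additive and injective on this radical, and its image is a $k^2$-subspace of $k$ of dimension $w$. As above, $\Gamma$ acts trivially on the radical. Hence
$$w\le\min(m,d).\tag{6}$$
So $\bar L$ is nonsingular if $p\neq2$ or $m=0$. Taking $M=\bar L$ completes the proof of (a). ∎

For the Corollary, apply Theorem 3 to the bilinear form, whose determinant is nonzero. The substitution in Lemma 4 shows that the reduced form has no radical. Let $U$ be a maximal totally isotropic submodule of the reduction. In $U^\perp/U$ we again have $Z\cap Z^\perp=0$ for all submodules $Z$, so this module is semisimple. Add $U^{\rm ss}\oplus(U^{\rm ss})^*$ with its natural symmetric or alternating form. ∎

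### Adding and removing trivial constituents

From now on $p=2$. For finite fields, the structure in part (b) below is closely related to [NP2].

**Lemma 5.** *(a) If a class $\alpha$ is orthogonal, so is $\alpha+\mathbf 1$.*

*(b) Suppose $E+j\cdot\mathbf 1$ is orthogonal and $E$ has no trivial constituent. Then there are a module $U_0$ and a nonsingular quadratic module $N$ such that, with $T=N^\Gamma$,*
$$b(T,T)=0,\qquad q|_T\text{ is injective},\qquad 2\dim T\le j+1,$$
$$E=[T^\perp/T]+[U_0]+[U_0^*].$$
*Moreover $\dim T\le d$, and $E+j'\cdot\mathbf 1$ is orthogonal for all $j'\ge\max(0,2\dim T-1)$.*

*Proof.* (a) Let $M$ be a nondegenerate quadratic module of class $\alpha$. If $\dim M$ is even, take $M\perp\langle1\rangle$.

Otherwise $\operatorname{rad}b=ky$ with $q(y)\neq0$, and every isometry of $M$ fixes $y$. Enlarge $ky$ to a nonsingular plane. This embeds $M$ as the hyperplane $y^\perp$ of a nonsingular space $M^+$.

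By Witt's extension theorem, the stabilizer of $y$ in $\mathrm O(M^+)$ maps onto $\mathrm O(M)$. An element of the kernel has the form $u\mapsto u+c\,b(u,y)y$ with $c+c^2q(y)=0$. So the kernel consists of the identity and the reflection in $y$.

The Dickson invariant is a homomorphism $\mathrm O(M^+)\to\mathbb Z/2$ that is nonzero on reflections. Its kernel on the stabilizer therefore maps isomorphically onto $\mathrm O(M)$. So the action of $\Gamma$ extends to $M^+$, fixing $y$, and $M^+/M$ is trivial.

(b) By (a), there is a nonsingular module $M$ of class $E+j\cdot\mathbf 1$ or $E+(j+1)\cdot\mathbf 1$. Form $U$ and $M_0$ as above. Let $U_0$ be the sum of the nontrivial composition factors of $U$.

Write $M_0^\Gamma=P\perp T$, where $T$ is the radical of $b$ on $M_0^\Gamma$, and let $N=P^\perp\subset M_0$. Then $N$ is nonsingular and $N^\Gamma=T$. By $(*)$, $q$ is injective on $T$, so $\dim T\le d$.

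Take orthogonal complements inside $N$. The module $T^\perp/T$ carries a nondegenerate alternating form. If that form vanishes on a submodule $Y/T$, then $(*)$ gives $Y\subset N^\Gamma=T$. Hence $T^\perp/T$ is semisimple and has no one-dimensional submodule. In particular it has no trivial constituent.

Since $N/T^\perp\cong T^*$, the trivial module occurs exactly $2\dim T$ times in $N$. This gives the inequality $2\dim T\le j+1$ and the formula for $E$.

If $T=0$, then $N\perp H(U_0)$ shows that $E$ is orthogonal. Otherwise choose $0\ne y\in T$. Then $y^\perp\perp H(U_0)$ is nondegenerate, of class $E+(2\dim T-1)\cdot\mathbf 1$. Part (a) gives all larger $j'$. ∎

### Proof of Theorem 1(b)

It suffices to find one $j_0\le2m-1$ for which $E+j_0\cdot\mathbf 1$ is orthogonal. Lemma 5(a) then gives all $j\ge2m-1$, and Lemma 5(b) gives all $j\ge2d-1$.

Let $L$ be a $\Gamma$-stable good lattice, with $w$ as in (6). If $w\le1$, then $\bar L$ is nondegenerate and we take $j_0=m$.

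Suppose $w\ge2$. Lifting a complement of $\operatorname{rad}\bar b$ gives $L=P\perp A$, where $\bar P$ is nonsingular and $A$ has rank $w$. This decomposition need not be $\Gamma$-stable.

Choose a hyperplane $A'\subset A_\Omega$ as follows. If $A_\Omega$ is nonsingular, take $y^\perp$ for some $y$ with $q(y)\ne0$. Otherwise take a complement of its one-dimensional radical. In both cases $A_\Omega\perp(A',-q)$ is nondegenerate.

This space has dimension $2w-1$, and its quadratic form vanishes on the diagonal copy of $A'$. So it is isometric to $H^{w-1}\perp\langle c\rangle$. Since $\Lambda$ is divisible, we may take $c\in O^\times$.

Consequently
$$V^+=V_\Omega\perp(A',-q)$$
has a good lattice $P\perp H^{w-1}\perp\langle c\rangle$ with nondegenerate reduction. Let $\Gamma$ act on $V^+$ by the given action on $V_\Omega$ and trivially on the new summand. By Lemma 4, $V^+$ has a $\Gamma$-stable good lattice, and its reduction is also nondegenerate.

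The class of this reduction is $E+(m+w-1)\cdot\mathbf 1$. By (6), $m+w-1\le2m-1$. ∎

### Proof of Theorem 1(c)

Put $r=\min(m,d)$. Choose units $a_1,\dots,a_m\in R$ whose residues span a $k^2$-subspace $D\subset k$ of dimension $r$. Let $\pi$ be a nonzero nonunit of $R$. On $R^m$ define
$$Q(z)=\begin{cases}\sum a_iz_i^2&\text{if }\operatorname{char}K=0,\\[2pt] \sum a_iz_i^2+\pi\sum_{i\le m/2}z_{2i-1}z_{2i}&\text{if }\operatorname{char}K=2.\end{cases}$$
This form is nondegenerate over $K$. Its reduction has zero polar form and has value set $D$.

Let $L=(Re_+\oplus Re_-)\perp(R^m,Q)$, where $q(e_\pm)=0$ and $b(e_+,e_-)=1$. Put $V=L\otimes K$. For $z\in R^m$, consider the Eichler transformation
$$e_+\mapsto e_+,\qquad e_-\mapsto e_-+z-Q(z)e_+,\qquad y\mapsto y-b(y,z)e_+\quad(y\in R^m).$$
It is an isometry of $L$. Let $\Gamma$ be generated by these maps and by those with $e_+$ and $e_-$ interchanged.

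The group $\Gamma$ acts trivially on $k^m\subset\bar L$. On the two-dimensional quotient it acts through the group generated by the transvections
$$e_-\mapsto e_-+ae_+\qquad\text{and}\qquad e_+\mapsto e_++ae_-\qquad(a\in D).$$
This quotient is simple. So $[V_k]=E+m\cdot\mathbf 1$, where $E$ is its class.

Suppose $E+j\cdot\mathbf 1$ is orthogonal, and take $N,T,U_0$ from Lemma 5(b). Write $q_N$ and $b_N$ for the forms on $N$. Since $E$ is the class of a simple module, $U_0=0$ and $T^\perp/T$ is isomorphic to that module.

Lift its basis to $\hat e_+,\hat e_-\in T^\perp$. Put $\ell=b_N(\hat e_+,\hat e_-)$, which is nonzero, and put $h=q_N(\hat e_+)$. For each $a\in D$, some element of $\Gamma$ sends $\hat e_-$ into $\hat e_-+a\hat e_++T$. Invariance of $q_N$ gives
$$a^2h+a\ell\in q_N(T)\qquad(a\in D).\tag{7}$$
Here $q_N(T)$ is a $k^2$-subspace of $k$, of dimension $\dim T$.

Choose $c\in k\smallsetminus\mathbb F_2$. Apply (7) to $c^2a$, and subtract $c^4$ times (7) for $a$. This gives
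$$(c+c^2)^2\,a\ell\in q_N(T).$$
Since $(c+c^2)^2$ is a nonzero square, $\ell D\subset q_N(T)$. Therefore $\dim T\ge r$, and
$$j\ge2\dim T-1\ge2\min(m,d)-1 .\qquad∎$$

In these examples $V_k$ itself has no invariant nondegenerate quadratic form. Such a form would be nonsingular on the two-dimensional summand, making $E$ orthogonal. So even for perfect $k$, Theorem 1(b) has to be stated for classes rather than for semisimple modules.
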